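\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Ad}{\mathrm{CAlg}^{\mathrm{ad}}_{\mathrm{cpl}}}
\newcommand{\E}{\mathbb E_\infty}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbf F}
\newcommand{\m}{\mathfrak m}
\newcommand{\sO}{\mathcal O}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\im}{im}

\title{The Devinatz-Hopkins Theorem without Nilpotence}
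\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gregoric's form of the Devinatz-Hopkins Theorem: the
$K(n)$-local sphere is the ring of functions on $\Spf(E_n)/\G_n$, and the
associated descent, homotopy fixed point and Adams spectral sequences agree.
The usual appeal to the Hopkins-Ravenel Theorem, and through it to the
Nilpotence Theorem, is replaced by a few lines about the Tate diagonal.
\end{abstract}

\maketitle

A theorem of Devinatz and Hopkins \cite{DH} recovers the $K(n)$-local sphere
from the action of the Morava stabilizer group $\G_n$ on the Lubin-Tate
spectrum $E_n$, as the continuous homotopy fixed points
\[
E_n^{h\G_n}\simeq L_{K(n)}S.
\]
A proof has two tasks. The first is to match the cochains of the action with
the Amitsur complex $L_{K(n)}(E_n^{\otimes(\bullet+1)})$. Gregoric \cite{Gre}
did this in formal spectral algebraic geometry, using monodromy on de Rham
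spaces. Other models of the continuous action are given in \cite{BD},
\cite{Quick}, \cite{Mor} and \cite[Section 12]{Clausen}.

The second task is to show that the Amitsur complex totalizes to $L_{K(n)}S$.
All the accounts known to us, including \cite{DH},
\cite[Proposition 10.10]{Mathew} and \cite{Gre}, take this from the theorem of
Hopkins and Ravenel that $L_nS$ is $E_n$-nilpotent \cite[Chapter 8]{Ravenel}.
Most of the difficulty lies in that citation. Its proof combines the finite
virtual cohomological dimension of $\G_n$ with Smith's construction of special
finite complexes and with the Thick Subcategory Theorem, and so depends on the
Nilpotence Theorem.

In this note we keep the first of these ingredients and dispense with the
others. What we prove is the main theorem of \cite{Gre}, at every prime $p$ and
height $n\ge1$.

\begin{theoremm}
There is a canonical action of $\G_n$ on $\Spf(E_n)$, and the unit of the
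$\E$-ring $E_n^{h\G_n}:=\sO(\Spf(E_n)/\G_n)$ induces an equivalence
$L_{K(n)}S\simeq E_n^{h\G_n}$. The following spectral sequences are isomorphic,
and converge to $\pi_{t-s}(L_{K(n)}S)$:
\begin{enumerate}
\item the descent spectral sequence of $\Spf(E_n)/\G_n$, with
\[E_2^{s,t}=\mathrm H^s(\Spf(E_n)/\G_n;\pi_t(\sO));\]
\item the homotopy fixed point spectral sequence, with
\[E_2^{s,t}=\mathrm H^s(\mathrm B\G_n;\pi_t(E_n))
 =\mathrm H^s_{\mathrm{cont}}(\G_n;\pi_t(E_n));\]
\item the $K(n)$-local $E_n$-based Adams spectral sequence, with
\[E_2^{s,t}=\mathrm{Ext}^{s,t}_{\pi_*(L_{K(n)}(E_n\otimes E_n))}
 (\pi_*(E_n),\pi_*(E_n)).\]
\end{enumerate}
\end{theoremm}

By Lurie's universal property of $E_n$, the functor $\Spf(E_n)$ takes values in
sets. We can therefore define the action by a formula, and check by hand that
it is simply transitive. This settles the first task and the comparison of
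spectral sequences.

For the second task, we show that the Morava $K$-homology of $E_n^{hH}$
consists of the functions on $\G_n/H$, for a chain of open subgroups $H$ ending
in $\G_n$. If $H$ has finite cohomological dimension, then homology commutes
with the totalization and the claim follows. To enlarge $H$ by a cyclic group
$C_p$, we need a Tate construction $A^{tC_p}$ to be $K(n)$-acyclic. The Tate
diagonal provides a unital $C_p$-invariant map $A\to A^{tC_p}$. In the Morava
$K$-homology of $A$, the unit is a sum of $p$ translates of one element. Its
image is thus divisible by $p$, and hence zero.

Several of these ideas are borrowed. Obtaining the action from Lurie's theorem
is the idea of \cite{Gre}, where a similar approach is credited to Clausen and
Scholze. The algebra behind simple transitivity goes back to Morava; see
\cite{Hovey} and \cite[Theorem 7.18]{Goerss}. The use of finite cohomological
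dimension to commute a totalization with colimits is standard, as in
\cite{Thomason} and \cite{MM}. So is the reduction to groups of prime order, as
in \cite{Kuhn} and \cite{CM}. The map $A\to A^{tC_p}$ is a Borel version of the
multiplicative norm of \cite{HHR}, and for a trivial action it is the
Tate-valued Frobenius of \cite{NS}. The Tate vanishing that we need is itself
known, by \cite{HS}, \cite{Kuhn} or \cite{CM}; compare also
\cite[Theorem 5.10]{MM}. Those proofs rely on consequences of the Nilpotence
Theorem, and we do not use them. Our contribution is to read this vanishing off
from the freeness of the action, and to deduce the Devinatz-Hopkins Theorem
from it. We neither use nor reprove the horizontal vanishing line that the
Hopkins-Ravenel Theorem also provides.

\section{Background on formal spectra and Lubin-Tate theory}

Put $q=p^n$ and, as in \cite{Gre}, $\kappa=\overline{\F}_p$. Everything below
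holds verbatim for $\kappa=\F_q$, the case of \cite{DH}. We write $C(T,M)$ for
the continuous maps from $T$ to $M$, taken degreewise if $M$ is graded.

\subsection{Formal spectra and their quotients}
Let $\Ad$ be the $\infty$-category of complete adic $\E$-rings and continuous
maps \cite[Definition 0.0.11]{Ell2}. We work with functors from $\Ad$ to
spaces. The functor corepresented by $A$ is denoted $\Spf(A)$ and called
\textit{affine}. Products of affines correspond to completed smash products.
All our functors are small colimits of affines, and the \textit{ring of
functions} $\sO$ sends $\Spf(A)$ to $A$ and colimits to limits.

A profinite set $T=\varprojlim T_i$ defines the affine
$\un T=\Spf(\varinjlim S^{T_i})$, where the ring has the discrete topology. Its
points are
\[
\un T(A)=C(\Spec(\pi_0A),T).
\]
If $J\subseteq\pi_0A$ is a finitely generated, topologically nilpotent ideal,
then $(\pi_0A,J)$ is a Henselian pair \cite[Section 7.3]{SAG}. Idempotents
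therefore lift uniquely from $\pi_0A/J$, and
$\un T(A)=C(\Spec(\pi_0A/J),T)$.

An action of a profinite group $H$ on a functor $X$ means a right action of
$\un H$. The quotient $X/H$ is the colimit of the bar construction
$X\times\un H^\bullet$, and $\mathrm BH=*/H$. As in \cite{Gre}, we do not
sheafify.

\begin{remark}
This is the setting of \cite[Section 1.1]{Gre}. Later in that paper, functors
are restricted to Noetherian local rings, while the rule $\sO(\Spf(A))=A$ is
still applied to the completed smash powers of $E_n$. We keep all complete adic
rings, because local ones cannot see the topology of $T$. The resulting ring
$\sO(\Spf(E_n)/\G_n)$ is the same totalization as in
\cite[Proof of Theorem 2.14]{Gre}.
\end{remark}

\subsection{The Lubin-Tate spectrum}
Let $\Gamma$ be the Honda formal group law over $\F_p$, with $p$-series
$[p](x)=x^q$. Every formal group of height $n$ over $\overline{\F}_p$ is
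isomorphic to it. Let $E=E_n$ be the Lubin-Tate spectrum of $(\kappa,\Gamma)$,
so that
\[
\pi_*E=W(\kappa)[\![u_1,\dots,u_{n-1}]\!][u^{\pm1}].
\]
It is complete adic for the ideal $\m=(p,u_1,\dots,u_{n-1})$. The iterated
cofiber $K=E/(p,u_1,\dots,u_{n-1})$ is a homotopy ring spectrum with
$K_*=\kappa[u^{\pm1}]$. It is a sum of shifts of $K(n)$, and we use it in place
of $K(n)$. On $E$-modules, $K(n)$-localization is $\m$-completion
\cite[Corollary 4.5.4]{Ell2}.

For a $p$-local complex periodic $\E$-ring $A$, let
$\mathfrak I_A\subseteq\pi_0A$ be the $n$-th Landweber ideal, which cuts out
the locus where the Quillen formal group $\Spf(A^0(\mathbf{CP}^\infty))$ has
height at least $n$. Under any map $E\to A$, the ideal $\m$ generates
$\mathfrak I_A$. As in \cite{Gre}, the following universal property serves as
the definition of the $\E$-ring $E$.

\begin{theorem}[{Lurie, \cite[Theorems 5.0.2 and 5.1.5]{Ell2}}]\label{Lurie}
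Let $A$ be a $K(n)$-local complex periodic $\E$-ring, and put
$R=\pi_0A/\mathfrak I_A$. Then $\Map_{\CAlg}(E,A)$ is naturally equivalent to
the set of pairs $(f,\alpha)$, where $f:\kappa\to R$ is a ring map and $\alpha$
is an isomorphism over $R$ from $\Gamma$ to the Quillen formal group of $A$.
\end{theorem}

From now on $X=\Spf(E)$. For a profinite set $T$ we put
$C(T,E):=\sO(X\times\un T)$. Finitely generated $\pi_0E$-modules carry the
$\m$-adic topology.

\begin{lemma}\label{functions}
For a finite $E$-module $M$, evaluation at the points of $T$ gives an
isomorphism $\pi_*(M\otimes_EC(T,E))\cong C(T,\pi_*M)$.
\end{lemma}

\begin{proof}
The spectrum $C(T,E)$ is the completion of the flat $E$-module
$\varinjlim E^{T_i}$, so its homotopy is $C(T,\pi_*E)$. On finitely generated
$\pi_0E$-modules, the functor
$N\mapsto C(T,N)=\varprojlim_k C(T,\mathbf Z)\otimes N/\m^kN$ is exact by the
Artin-Rees Lemma. Hence it agrees with $-\otimes_{\pi_0E}C(T,\pi_0E)$, and
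$C(T,\pi_0E)$ is flat. Now apply the K\"unneth isomorphism.
\end{proof}

\subsection{The Morava stabilizer group}
The group $\G=\G_n$ consists of the pairs $(\sigma,\gamma)$ with
$\sigma\in\Gal(\kappa/\F_p)$ and $\gamma\in\Aut_\kappa(\Gamma)$, multiplied by
\begin{equation}\label{law}
(\sigma,\gamma)(\sigma',\gamma')=(\sigma\sigma',\gamma\circ\sigma(\gamma')).
\end{equation}
Its profinite topology is the coarsest for which each value $\sigma(a)$ and
each coefficient of $\gamma$ is locally constant. An automorphism
$\sum c_ix^i$ of $\Gamma$ over any $\F_p$-algebra commutes with $[p](x)=x^q$,
and so
\begin{equation}\label{roots}
c_i^q=c_i\quad\text{for all }i.
\end{equation}
We write $\cd_p$ for the $p$-cohomological dimension of a profinite group.

\begin{lemma}\label{chain}
There are open subgroups $H_0\subset H_1\subset\dots\subset H_r=\G$, each
normal of prime index in the next, with $\cd_p(H_0)<\infty$.
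\end{lemma}

\begin{proof}
The group $\Aut_\kappa(\Gamma)$ consists of the units of the maximal order in a
division algebra of dimension $n^2$ over $\mathbf Q_p$
\cite[Chapter 4]{Ravenel}. Like every compact $p$-adic Lie group, it has an
open subgroup $U$ with $\cd_p(U)<\infty$ \cite[V.2]{Lazard}. By \eqref{roots},
$U\times\Gal(\kappa/\F_q)$ is an open subgroup of $\G$, and its $\cd_p$ is at
most $\cd_p(U)+1$. Let $H_0$ be the intersection of its conjugates. The Galois
group is abelian, and so are the successive quotients of the filtration of
$\Aut_\kappa(\Gamma)$ by the subgroups $\{\gamma\equiv x\bmod x^k\}$. Thus the
finite group $\G/H_0$ is solvable, and we take a composition series.
\end{proof}

\section{The stabilizer action and its fixed points}

\subsection{The action on points}

\begin{prop}\label{torsor}
The functor $X$ takes values in sets, and carries a canonical action of $\G$
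for which the map
\[
X\times\un\G\to X\times X,\qquad (x,g)\mapsto(x,xg)
\]
is an isomorphism.
\end{prop}

\begin{proof}
It is enough to consider those $A\in\Ad$ that admit a continuous map from $E$.
Such an $A$ is complex periodic, and $\mathfrak I_A=\m\cdot\pi_0A$ is
topologically nilpotent. Hence $A$ is $\m$-complete, so $K(n)$-local, and every
map $E\to A$ is continuous. Thus $X(A)$ is the set of pairs $(f,\alpha)$ over
$R=\pi_0A/\mathfrak I_A$ described in Theorem \ref{Lurie}.

Let $\Lambda$ be the ring of locally constant functions $\Spec(R)\to\kappa$.
Every field endomorphism of $\kappa$ is invertible, so an element of
$\un\G(A)=C(\Spec(R),\G)$ is the same as a ring map $\sigma:\kappa\to\Lambda$
together with an automorphism $\gamma$ of $\Gamma$ over $\Lambda$. A ring map
$f:\kappa\to R$ extends to an injection $\tilde f:\Lambda\to R$, which sends
characteristic functions to the corresponding idempotents. Define
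\[
(f,\alpha)\cdot(\sigma,\gamma)
 =\big(\tilde f\sigma,\ \alpha\circ\tilde f(\gamma)\big).
\]
This is natural in $A$, and it is a right action by \eqref{law}.

Suppose that $r\in R$ satisfies $r^{p^k}=r$, where $\F_{p^k}\subseteq\kappa$.
Then $\prod_{a\in\F_{p^k}}(r-f(a))=0$, and the factors are pairwise comaximal.
By the Chinese Remainder Theorem, $r$ lies in the image of $\tilde f$. Given a
second point $(f',\alpha')$, this applies to all the values of $f'$. By
\eqref{roots}, it also applies to the coefficients of $\alpha^{-1}\alpha'$ and
of its inverse. Hence there is exactly one pair $(\sigma,\gamma)$ with
$\tilde f\sigma=f'$ and $\tilde f(\gamma)=\alpha^{-1}\alpha'$.
\end{proof}

\begin{remark}
Constant elements of $\un\G$ act through the usual identification
$\G=\Aut(E)$, so on local rings we recover the action of \cite{Gre}. This
property characterizes our action, which is therefore independent of
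coordinates. Indeed, a map $X\times\un\G\to X$ is a pair $(f,\alpha)$ over
$C(\G,\kappa)$, and so is determined by its values at the points of $\G$.
\end{remark}

For an open subgroup $H\subseteq\G$, we define
\[
E^{hH}:=\sO(X/H)=\Tot\big(C(H^\bullet,E)\big).
\]
This is an $\E$-ring with a map to $E$. It is $K(n)$-local, being a limit of
$K(n)$-local spectra.

\begin{corollary}\label{homology}
There is an isomorphism $K_*E\cong C(\G,K_*)$ of $K_*$-modules, under which the
unit is the constant function $1$ and $\G$ acts by right translation. For every
open subgroup $H$, the cohomology of the cosimplicial group
$K_*C(H^\bullet,E)$ is $C(\G/H,K_*)$, concentrated in degree zero.
\end{corollary}

\begin{proof}
We have $K\otimes C(H^\bullet,E)=K\otimes_E(E\otimes C(H^\bullet,E))$, and
$K\otimes_E-$ is insensitive to completion. So Proposition \ref{torsor} gives
\[
K\otimes C(H^\bullet,E)\simeq K\otimes_E\sO(X\times X\times\un H^\bullet)
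\simeq K\otimes_E\sO(X\times\un\G\times\un H^\bullet).
\]
Here the $E$-module structure comes from the first factor. The group acts on
the second factor, which on the right is by translation. By Lemma
\ref{functions}, the homotopy groups are $C(\G\times H^\bullet,K_*)$. Degree
zero gives the first claim. The second holds because $\G\times H^\bullet$ is
the \v Cech nerve of $\G\to\G/H$, which has a continuous section.
\end{proof}

\subsection{A digression on the Tate diagonal}
If a finite group $Q$ acts on a spectrum $Y$, the Tate construction $Y^{tQ}$ is
the cofiber of the norm $Y_{hQ}\to Y^{hQ}$. We need two general facts. First,
$(-)^{tQ}$ is lax symmetric monoidal \cite[Theorem I.3.1]{NS}, so it takes
rings to rings. Second, for every spectrum $Y$ there is a natural map
\[
\Delta:Y\to(Y^{\otimes p})^{tC_p},
\]
the \textit{Tate diagonal}, which for $Y=S$ is the unit
\cite[Definition III.1.4]{NS}. Its construction is formal: the target is exact
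in $Y$ because the cross terms of a $p$-th power are induced, and so the Yoneda
Lemma applies.

\begin{lemma}\label{Tate}
Let $C_p$ act on an $\E$-ring $A$, and suppose that $1=\sum_{g\in C_p}ge$ for
some $e\in K_0A$. Then $K\otimes A^{tC_p}\simeq0$.
\end{lemma}

\begin{proof}
The smash product is the coproduct of $\E$-rings. So $A^{\otimes p}$, with its
cyclic action, is the $\E$-ring with $C_p$-action freely generated by the
underlying $\E$-ring of $A$. Let $\mu:A^{\otimes p}\to A$ be the equivariant
map adjoint to the identity, informally
$\bigotimes_g a_g\mapsto\prod_g g(a_g)$. The composite
\[
\varphi:A\xrightarrow{\ \Delta\ }(A^{\otimes p})^{tC_p}
 \xrightarrow{\ \mu^{tC_p}\ }A^{tC_p}
\]
is natural for equivariant maps of $\E$-rings. Naturality for $S\to A$ shows
that $\varphi$ preserves the unit.

Since $C_p$ is abelian, each $g:A\to A$ is itself an equivariant map. It
induces the identity on $A^{tC_p}$, as inner automorphisms always
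do.\footnote{Let $C_p\times C_p$ act on $A$ through the multiplication map, and
form the Tate construction for the first factor. The maps $g^{tC_p}$ make up
the residual action of the second factor. The automorphism $(a,b)\mapsto(ab,b)$
is the identity on the first factor and on the quotient by it, and it
identifies our action with the one through the first projection. For the
latter, the residual action is trivial.}
Naturality for $g$ therefore gives $\varphi\circ g\simeq\varphi$. In the
$\kappa$-vector space $K_0(A^{tC_p})$ we obtain
\[
1=\varphi_*(1)=\sum_{g\in C_p}\varphi_*(ge)=p\,\varphi_*(e)=0.
\]
Hence the ring spectrum $K\otimes A^{tC_p}$ vanishes.
\end{proof}

\subsection{The Devinatz-Hopkins Theorem}
Call an open subgroup $H\subseteq\G$ \textit{good} if the map
\[
K_*(E^{hH})\to K_*E=C(\G,K_*)
\]
is an isomorphism onto $C(\G/H,K_*)$.

\begin{theorem}[Devinatz-Hopkins]\label{main}
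The unit $S\to E^{h\G}$ induces an equivalence of $\E$-rings
$L_{K(n)}S\simeq E^{h\G}$.
\end{theorem}

\begin{proof}
Take the chain of Lemma \ref{chain}. The group $H_0$ is good by Lemma
\ref{base} below, and so $H_1,\dots,H_r=\G$ are good by Lemma \ref{step}. Thus
$K_*(E^{h\G})$ is the module of constant functions, which is free over $K_*$ on
the unit. In other words, $S\to E^{h\G}$ is a $K(n)$-equivalence, and its
target is $K(n)$-local.
\end{proof}

\begin{lemma}\label{base}
An open subgroup $H\subseteq\G$ with $\cd_p(H)<\infty$ is good.
\end{lemma}

\begin{proof}
Put $C^\bullet=C(H^\bullet,E)$ and fix $d>\cd_p(H)$. For a spectrum $Y$, let
$E_2^s(Y)$ be the $s$-th cohomology of the cosimplicial graded group
$\pi_*(Y\otimes C^\bullet)$. We claim that $E_2^s(Y)=0$ for $s>d$.

Since $E_2^s$ preserves filtered colimits, we may assume that $Y$ is finite.
Lemma \ref{functions} then identifies $\pi_t(Y\otimes C^\bullet)$ with the
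continuous cochains of $H$ with values in $M=\pi_t(Y\otimes E)$. In particular
the orbit maps $H\to M$ are continuous, so each $M/\m^kM$ is a discrete
$p$-power torsion $H$-module, and has no cohomology in degrees $\ge d$. The
complex for $M$ is the limit of the surjective tower of complexes for the
$M/\m^kM$. The claim follows from the Milnor sequence.

For arbitrary $Y$, now put
\[
D_s(Y)=\im\big(\pi_*(Y\otimes\Tot_{s+1}C^\bullet)\to
 \pi_*(Y\otimes\Tot_sC^\bullet)\big).
\]
Partial totalizations are finite limits, so they commute with $Y\otimes-$. The
derived exact couple of their tower gives exact sequences
\[
E_2^s(Y)\to D_s(Y)\to D_{s-1}(Y)\to E_2^{s+1}(Y).
\]
Hence the tower $D_s(Y)$ is constant from $s=d$ onwards. It is pro-isomorphic
to the tower $\pi_*\Tot_s(Y\otimes C^\bullet)$, so
$\pi_*\Tot(Y\otimes C^\bullet)\cong D_d(Y)$. The right-hand side preserves
filtered colimits in $Y$. It follows that the map
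\[
Y\otimes E^{hH}\to\Tot(Y\otimes C^\bullet),
\]
being an equivalence for finite $Y$, is an equivalence for all $Y$.

Take $Y=K$. By Corollary \ref{homology}, $E_2^s(K)=0$ for all $s>0$. Therefore
$K_*(E^{hH})\cong D_0(K)=E_2^0(K)=C(\G/H,K_*)$.
\end{proof}

\begin{lemma}\label{step}
Let $N\subset H$ be open subgroups of $\G$, with $N$ normal of prime index in
$H$. If $N$ is good, then so is $H$.
\end{lemma}

\begin{proof}
Put $Q=H/N$ and $A=E^{hN}$. The map $H\to Q$ has a continuous section, so
$\un H/\un N=\un Q$ and $X/H=(X/N)/Q$. All the actions are free, so these are
ordinary orbit sets. We have $\sO(Z\times\un Q^s)\simeq\prod_{Q^s}\sO(Z)$ for
affine $Z$, and hence for colimits of affines such as $X/N$. Therefore
\[
E^{hH}\simeq\Tot\Big(\prod_{Q^\bullet}A\Big)=A^{hQ},
\]
the ordinary homotopy fixed points for an action of $Q$ on the $\E$-ring $A$.

The map $A\to E$ is $H$-equivariant and $N$ is good. So
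$K_*A=C(\G/N,K_*)$, with $Q$ acting through its free action on the finite set
$\G/N$. This has two consequences.

First, the norm $A_{hQ}\to A^{hQ}$ is a $K$-equivalence. If $|Q|\neq p$, this
holds because $|Q|$ is invertible in $A$. If $|Q|=p$, apply Lemma \ref{Tate},
taking for $e$ the characteristic function of a set of orbit representatives.

Second, $K_*A$ is a free $K_*[Q]$-module, so the homotopy orbit spectral
sequence gives $K_*(A_{hQ})=(K_*A)_Q$. The composite
\[
(K_*A)_Q=K_*(A_{hQ})\xrightarrow{\ \cong\ }K_*(A^{hQ})\to K_*A
\]
is induced by $\sum_{g\in Q}g$. By freeness again, it is an isomorphism onto
the invariants $(K_*A)^Q=C(\G/H,K_*)$.
\end{proof}

\section{Spectral sequences}

It remains to see that the three spectral sequences all come from the
cosimplicial spectrum $C(\G^\bullet,E)$.

\subsection{Descent and homotopy fixed points}
Let $Z$ be the colimit of a \v Cech nerve $U_\bullet$ with affine terms, and
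let $\mathscr F$ be a presheaf of spectra on the affines over $Z$. Its global
sections are $\Tot\mathscr F(U_\bullet)$. As in \cite[Section 3.1]{Gre}, the
\textit{descent spectral sequence} is the Bousfield-Kan spectral sequence of
$\mathscr F(U_\bullet)$. Its second page is $\mathrm H^s(Z;\pi_t\mathscr F)$,
by the same formula for global sections applied to the Eilenberg-MacLane
presheaf of $\pi_t\mathscr F$.

Spectral sequence (1) is the case of the cover $X\to X/\G$ and
$\mathscr F=\sO$. Spectral sequence (2) is the case of the cover
$*\to\mathrm B\G$ and the direct image $\mathscr E$ of $\sO$ along
$X/\G\to\mathrm B\G$, given by
\[
\mathscr E(V)=\sO(V\times_{\mathrm B\G}X/\G).
\]
This presheaf has value $E$ at the base point, and encodes the action of $\G$
on it.

\subsection{Comparison with the Adams spectral sequence}
Spectral sequence (3) is the Bousfield-Kan spectral sequence of
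$L_{K(n)}(E^{\otimes(\bullet+1)})$. Its Ext groups are taken, as usual, in the
complete sense. That is, they are the cohomology of the completed cobar complex
of $E^\vee_*E=\pi_*L_{K(n)}(E\otimes E)$; see \cite{BH}.

\begin{prop}\label{ss}
The spectral sequences \textup{(1)}, \textup{(2)} and \textup{(3)} are
isomorphic, have the stated second pages, and converge conditionally to
$\pi_*(L_{K(n)}S)$.
\end{prop}

\begin{proof}
The \v Cech nerve of $X\to X/\G$ is $X\times\un\G^\bullet$. It is also the
pullback to $X/\G$ of the \v Cech nerve of $*\to\mathrm B\G$. So both (1) and
(2) come from $\sO(X\times\un\G^\bullet)=C(\G^\bullet,E)$. By Lemma
\ref{functions}, their second page is
$\mathrm H^s_{\mathrm{cont}}(\G;\pi_tE)$.

By Proposition \ref{torsor}, the formula
\[
(x,g_1,\dots,g_s)\mapsto(x,\,xg_1,\,\dots,\,xg_1\cdots g_s)
\]
is an isomorphism $X\times\un\G^\bullet\cong X^{\bullet+1}$ of simplicial
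set-valued functors. The cosimplicial map
$E^{\otimes(\bullet+1)}\to\sO(X^{\bullet+1})$ is in each degree the completion
at the ideal generated by the copies of $\m$ in all the factors. Each copy
already generates the Landweber ideal, so this completion is
$K(n)$-localization. Thus
\[
C(\G^\bullet,E)\simeq L_{K(n)}(E^{\otimes(\bullet+1)}),
\]
which identifies (3) with (1) and (2). In particular
$E^\vee_*E=C(\G,\pi_*E)$ is flat over $\pi_*E$. So the homotopy in cosimplicial
degree $s$ is the $s$-th completed tensor power of $E_*^\vee E$ over $\pi_*E$,
and these groups form the completed cobar complex.

Finally, a Bousfield-Kan spectral sequence converges conditionally to the
homotopy of the totalization, which is $L_{K(n)}S$ by Theorem \ref{main}.
\end{proof}

Proposition \ref{torsor}, Theorem \ref{main} and Proposition \ref{ss} together
prove the Theorem of the introduction.

\begin{remark}
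Conditional convergence is what is asserted in
\cite[Proof of Lemma 3.1]{Gre}. Strong convergence does not need a vanishing
line either. By \cite[Theorem 7.1]{Boardman}, it suffices to show that
$\varprojlim^1_rZ_r^{s,t}=0$, where $Z_r^{s,t}\subseteq E_2^{s,t}$ consists of
the classes that survive to the $r$-th page.

The groups $\mathrm H^s_{\mathrm{cont}}(\G;\pi_tE/\m^k)$ are finite. Indeed,
the $\m$-adic filtration and Galois descent along $\kappa/\F_q$ reduce this to
the cohomology of the compact $p$-adic Lie group $\G/\Gal(\kappa/\F_q)$ with
finite coefficients, which is finite in each degree \cite[V.2]{Lazard}. Hence
$E_2^{s,t}$ is the limit of these groups, and is profinite. For the same
reason, the spectral sequence of $C(T\times\G^\bullet,E)$ has second page
$C(T,E_2^{s,t})$, naturally in the profinite set $T$. By the Yoneda Lemma,
$d_2$ is continuous. Since $C(T,-)$ is exact on profinite abelian groups, the
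argument repeats on every page. So the $Z_r^{s,t}$ are closed subgroups of a
compact group, and their $\varprojlim^1$ vanishes.
\end{remark}

\end{document}
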